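\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,enumitem,hyperref}

\newcommand{\baseS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\UI}{\overleftarrow{[0,1]}}
\newcommand{\LDes}{\mathrm{LDes}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
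\newtheorem{fact}[theorem]{Fact}

\title{The Archimedean Place through its Invariant Opens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Ng and Vickers identifies the Archimedean place of $\Q$, defined by lax descent, with the space $\UI$ of upper reals. We give a short constructive proof. Every \'etale bundle with descent data is covered by the orbits of its points over the rationals. It follows that one can descend such a bundle simply by discarding its non-invariant opens. The proof uses no colimits of stalks, no connectedness and no general descent theorem, and it holds over any base topos with a natural numbers object.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from Number Theory}
A place of $\Q$ is a class of absolute values that are powers of one another. By Ostrowski's Theorem, which has a point-free form \cite{NV25}, the non-trivial absolute values fall into the families
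\[
|\cdot|_p^{\,x}\quad\big(x\in(0,\infty),\ p\text{ prime}\big)
\qquad\text{and}\qquad
|\cdot|_\infty^{\,x}\quad\big(x\in(0,1]\big).
\]
Raising an absolute value to the power $\alpha$ multiplies the parameter $x$ by $\alpha$. A $p$-adic family is therefore acted on by the group $(0,\infty)$, and the Archimedean family by the monoid $(0,1]$.

Ng \cite{Ng23,Ng26} forms the quotients by these actions as toposes. At a prime, standard descent gives a topos $\D$, which turns out to be a point. At infinity, lax descent gives a topos $\D'$, which turns out to be the space $\UI$ of upper reals between $0$ and $1$. The second result is the main theorem of \cite{Ng26}, where it is credited as joint work with Vickers.

\subsection{The View from the Opens}
The proof in \cite[\S5]{Ng26} works fibre by fibre. It shows that each fibre of a sheaf with descent data is a filtered colimit of fibres over rationals. A Lifting Lemma for rounded ideal completions then turns the rational fibres into a map from $\UI$ to the object classifier. Finally, the resulting isomorphisms are checked against descent data and against morphisms.

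There is, however, a quick reason to expect the answer. An open of $(0,1]$ is invariant under the action exactly when it is closed downwards, and such opens form the topology of $\UI$. This suggests the following question.

\begin{question}\label{qn}
Can every sheaf with descent data be descended in the same way, by keeping only the invariant opens of its bundle space?
\end{question}

\subsection{Results}
The answer is yes, and it gives a new proof of the main theorem.

\begin{convention}\label{conv}
We work in an arbitrary elementary topos $\baseS$ with a natural numbers object, without excluded middle or choice. A \emph{space} is a locale, and $\baseS X$ is the category of sheaves on $X$. Formulas in point-set notation refer to generalised points, as in \cite[\S5.3]{Moe88}. Rational numbers are used as global points.
\end{convention}

\begin{maintheorem}[Ng--Vickers; Theorem D of \cite{Ng26}]\label{thm:A}
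$\D'\simeq\baseS\UI$.
\end{maintheorem}

The proof has two ingredients. Lemma~\ref{lem:base} computes the invariant opens of $(0,1]$. The Orbit Lemma~\ref{lem:orbit} shows that every object of $\D'$ is covered by copies of these opens. Both lemmas rest on the elementary covering~\eqref{eq:cover}. After that, the comparison maps are natural by construction and are locally identities. We use no result of \cite{Ng26}, and we do not assume that $\D'$ is a topos. For completeness, Section~\ref{sec:NA} also gives a direct proof of the companion result $\D\simeq\baseS$.

Several of the ideas have precedents. The pullback functor $\K$ below is the one in \cite{Ng26}, as is the use of rationals with a special role for $1$. The quotient by invariant opens is the usual coinserter of locales; see Manuell \cite{Man23}. For a cone acting on a vector space it is the $\gamma$-topology of Kashiwara and Schapira \cite[\S1.2]{KS17}. The Orbit Lemma adapts a standard argument for finding generators of the topos of a continuous groupoid, in which one shrinks a section until it is compatible with the action \cite{JT84,Moe88}. General theorems on effective lax descent are due to Pitts, to Moerdijk and Vermeulen, and to Bunge \cite{MV00,Bun15}. None of them is needed here.

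\section{Preliminaries in Point-free Topology}

\subsection{Localic Spaces}
A \emph{sheet} of a map $p\colon E\to X$ is an open $V$ of $E$ that $p$ maps isomorphically onto an open $p(V)$ of $X$. The map is an \emph{\'etale bundle} if its sheets cover $E$, in which case they form a base. Besides the arithmetic of the localic reals, we need only the following textbook facts, all of them constructive; see \cite[C1.1--C1.3]{Joh02} and \cite{Vic07}.

\begin{fact}\label{fact}\hfill
\begin{enumerate}[label=(\roman*)]
\item Every open of a product is a join of open rectangles.
\item Maps can be glued along, and compared on, an open cover of their domain. A map is an isomorphism if it is one over each member of an open cover of its codomain.
\item $\baseS X$ is equivalent to the category of \'etale bundles over $X$, with inverse images given by pullback. The fibre of an \'etale bundle over a global point is a set.
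\item A section of an \'etale bundle over an open of $X$ is an isomorphism onto a sheet.
\end{enumerate}
\end{fact}

\subsection{Lax Descent}
Let $M$ be a localic monoid acting on $X$ by $\mu\colon M\times X\to X$, and let $\pi\colon M\times X\to X$ be the projection. An object of the \emph{lax descent category} $\LDes(M,X)$ is a sheaf $F$ on $X$ with a morphism $\theta\colon\pi^*F\to\mu^*F$ satisfying the unit and cocycle conditions. Morphisms are the sheaf morphisms that commute with $\theta$. In \emph{standard} descent one also requires $\theta$ to be invertible, which is automatic if $M$ is a group.

Present $F$ as an \'etale bundle $p\colon E\to X$. Then $\pi^*E=M\times E$, so $\theta$ is the same thing as a map $M\times E\to E$, $(\alpha,e)\mapsto\alpha e$, lying over $\mu$. Together with the unit and cocycle conditions, this reads
\[
p(\alpha e)=\alpha\,p(e),\qquad 1e=e,\qquad \alpha'(\alpha e)=(\alpha'\alpha)e.
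\]
We call $E$ with such an action an \emph{$M$-bundle}. Thus $\LDes(M,X)$ is the category of $M$-bundles and equivariant maps over $X$. This is the usual dictionary between descent data and actions; compare \cite[\S5.1]{Ng26} and \cite{MW26}.

\begin{definition}[Places, following \cite{Ng26}]
With both actions given by multiplication of Dedekind reals,
\[
\D:=\LDes\big((0,\infty),(0,\infty)\big),\qquad
\D':=\LDes\big((0,1],(0,1]\big).
\]
Since $(0,\infty)$ is a group, $\D$ is also the standard descent category.
\end{definition}

\subsection{Invariant Opens}
Let $M$ act on a space $Z$. An open $V$ of $Z$ is \emph{invariant} if the action maps $M\times V$ into $V$. This is an inequality between the preimages of $V$ under two maps $M\times Z\to Z$, so the invariant opens form a subframe.

\begin{definition}
$Z/M$ is the space whose opens are the invariant opens of $Z$. The inclusion of frames defines an epimorphism $\rho\colon Z\to Z/M$.
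\end{definition}

\begin{observation}\label{obs:quot}
The following are immediate from the definition.
\begin{enumerate}[label=(\roman*)]
\item Preimages of invariant opens under equivariant maps are invariant. So $Z\mapsto Z/M$ is a functor, and $\rho$ is natural.
\item A map out of $Z$ factors through $\rho$ if and only if it pulls every open back to an invariant open.
\item If $V$ is invariant, then $V/M$ is an open subspace of $Z/M$, and its preimage under $\rho$ is $V$.
\end{enumerate}
\end{observation}

\begin{observation}\label{obs:sheet}
Let $V$ be an invariant sheet of an $M$-bundle. For $v\in V$, the point $\alpha v$ is the unique point of $V$ over $\alpha\,p(v)$. Hence $p(V)$ is invariant and $p\colon V\to p(V)$ is an equivariant isomorphism. For the same reason, every map over $X$ from an $M$-bundle into $V$ is equivariant.
\end{observation}

\section{Non-Archimedean Places}\label{sec:NA}

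When a group acts on itself, a bundle is determined by one of its fibres. This section is not used in the proof of Theorem~\ref{thm:A}.

\begin{theorem}[Theorem C of \cite{Ng26}]\label{thm:NA}
$\D\simeq\baseS$.
\end{theorem}

\begin{proof}
Put $M=X=(0,\infty)$. Send an $M$-bundle $E$ to its fibre $E_1$ over $1$. Send a set $S$ to the bundle $X\times S$, with $M$ acting on the first factor. The fibre of $X\times S$ over $1$ is $S$. Conversely,
\[
X\times E_1\longrightarrow E,\qquad (x,e)\longmapsto xe,
\]
is an equivariant map over $X$, natural in $E$, with inverse $v\mapsto\big(p(v),\,p(v)^{-1}v\big)$.
\end{proof}

\section{The Archimedean Place}\label{sec:Arch}

Throughout this section,
\[
M=X=(0,1],\qquad Y=\UI,\qquad Q=\{q\in\Q\mid 0<q\leq1\}.
\]
A point $y$ of $Y$ is a rounded upper set of positive rationals that contains every rational above $1$. We write $y<q$ when $q$ belongs to this set. Let $r\colon X\to Y$ send a Dedekind real to its upper cut.

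For $q\in Q$, define opens $C_q$ of $Y$ and $B_q:=r^{-1}C_q$ of $X$ by
\[
C_q=[\,y<q\,],\quad B_q=(0,q)\qquad\text{if }q<1,
\qquad\qquad C_1=Y,\quad B_1=X.
\]
The $C_q$ increase with $q$ and form a base of $Y$. We record two coverings, in which $t$ and $q$ range over $Q$:
\begin{align}
C_q&=\bigvee_{t\in B_q}C_t,\label{eq:round}\\
U&\leq\bigvee_{q\in U}B_q\qquad\text{for every open $U$ of $X$.}\label{eq:cover}
\end{align}
For $q<1$, equation~\eqref{eq:round} says that upper cuts are rounded. For $q=1$, take $t=1$. It suffices to check~\eqref{eq:cover} on the basic opens $(a,b)$ and $(a,1]$ with rational endpoints. The first is covered by the $(0,q)$ with $a<q<b$, again by roundedness. For the second, take $q=1$.

\subsection{Two Lemmas}
In the Archimedean case the orbit of a point only extends downwards. If $x\in B_q$, then $x\leq q$, so $x/q\in M$. We can therefore move from $q$ to any point of $B_q$.

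\begin{lemma}\label{lem:base}
The map $r^{-1}$ is an isomorphism from the opens of $Y$ onto the invariant opens of $X$.
\end{lemma}

\begin{proof}
Each $B_q$ is invariant because $\alpha x\leq x$. So $r^{-1}$ takes values in the invariant opens.

Let $U$ be invariant and let $q\in U$ be rational. For $x\in B_q$ we have $x=(x/q)\,q\in U$, so $B_q\leq U$. By~\eqref{eq:cover}, $U=\bigvee_{q\in U}B_q$, which lies in the image of $r^{-1}$.

To see that $r^{-1}$ reflects the order, suppose $B_q\leq r^{-1}W$, where $W=\bigvee_iC_{q_i}$. Any rational $t\in B_q$ lies in some $B_{q_i}$. Then $t\leq q_i$, so $C_t\leq W$. By~\eqref{eq:round}, $C_q\leq W$. This suffices because the $C_q$ form a base.
\end{proof}

From now on we identify $X/M$ with $Y$, and $\rho\colon X\to X/M$ with $r$.

\begin{lemma}[Orbit Lemma]\label{lem:orbit}
Every $M$-bundle $p\colon E\to X$ is covered by invariant sheets.
\end{lemma}

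\begin{proof}
For $q\in Q$ and $e$ in the fibre over $q$, define the \emph{orbit}
\[
\sigma_e\colon B_q\longrightarrow E,\qquad x\longmapsto (x/q)\,e.
\]
This is a section of $p$, and $\alpha\,\sigma_e(x)=\sigma_e(\alpha x)$. So its image is an invariant sheet. We show that these images cover any given sheet $V$.

Put $U=p(V)$, let $s\colon U\to V$ be the inverse of $p$, and consider
\[
h\colon U\times X\longrightarrow E,\qquad (t,x)\longmapsto \min(1,x/t)\,s(t).
\]
Since $h(t,t)=s(t)\in V$, the open $h^{-1}V$ contains the diagonal of $U$. Write $h^{-1}V$ as a join of rectangles $A\times A'$ and pull back along the diagonal. This shows that the opens $I=A\wedge A'$ cover $U$, and $h$ maps each $I\times I$ into $V$.

Fix such an $I$ and a rational $q\in I$. For $x\in I\wedge B_q$, the point $\sigma_{s(q)}(x)=h(q,x)$ lies in the sheet $V$ and lies over $x$. It therefore equals $s(x)$. Thus $s(I\wedge B_q)$ is contained in the image of an orbit. By~\eqref{eq:cover}, the opens $I\wedge B_q$ with $q\in I$ cover $I$. Hence the images of orbits cover $s(U)=V$.
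\end{proof}

\subsection{First Direction}\label{sec:J}
We construct $\J\colon\D'\to\baseS Y$ as proposed in Question~\ref{qn}.

\begin{construction}\label{cons:J}
For an $M$-bundle $p\colon E\to X$, let $\J E:=E/M$, with the induced map $p/M\colon E/M\to Y$. If $V$ is an invariant sheet of $E$, then $V\cong p(V)$ equivariantly. So by Observation~\ref{obs:quot},
\begin{equation}\label{eq:sheetJ}
V/M\ \text{ is a sheet of }\J E,\text{ with image }\ p(V)/M.
\end{equation}
By the Orbit Lemma these sheets cover $\J E$, so $\J E$ is \'etale over $Y$. Functoriality is Observation~\ref{obs:quot}(i).
\end{construction}

\subsection{Second Direction}
The functor $\K\colon\baseS Y\to\D'$ is pullback along $r$.

\begin{construction}\label{cons:K}
For an \'etale bundle $g\colon G\to Y$, let $\K G:=X\times_YG$. If $W$ is a sheet of $G$, then $\K W=X\times_YW$ is a sheet of $\K G$ whose image is the invariant open $r^{-1}g(W)$. Transport the action of $M$ from this open to $\K W$. The actions on $\K W$ and $\K W'$ agree on the overlap $\K(W\wedge W')$, since both are transported from $X$. They therefore glue to an action on $\K G$, for which
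\begin{equation}\label{eq:sheetK}
\K W\ \text{ is an invariant sheet of }\K G,\text{ with image }\ r^{-1}g(W).
\end{equation}
Given a map $G\to G'$ over $Y$, we can cover $G$ by sheets that map into sheets of $G'$. So the pulled-back map $\K G\to\K G'$ is equivariant by Observation~\ref{obs:sheet}.
\end{construction}

\subsection{Assembling the Equivalence}\label{sec:finish}
Both steps below use one triviality: a map over the base between two sheets with the same image is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that $\J$ and $\K$ are mutually inverse.

\smallskip
\noindent\emph{Step 1: $\mathrm{id}\cong\K\J$.}
For an $M$-bundle $E$, naturality of $\rho$ gives a map over $X$, natural in $E$,
\[
\eta=\langle p,\rho\rangle\colon E\longrightarrow X\times_Y(E/M)=\K\J E.
\]
As $V$ ranges over the invariant sheets of $E$, the opens $\K(V/M)$ cover $\K\J E$, and $\eta^{-1}\K(V/M)=V$. By~\eqref{eq:sheetJ} and~\eqref{eq:sheetK}, both $V$ and $\K(V/M)$ are invariant sheets with image $p(V)$. So $\eta$ restricts to an isomorphism between them, which is equivariant by Observation~\ref{obs:sheet}. By Fact~\ref{fact}(ii), $\eta$ is an equivariant isomorphism.

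\smallskip
\noindent\emph{Step 2: $\J\K\cong\mathrm{id}$.}
For an \'etale bundle $g\colon G\to Y$, the projection $\pr\colon\K G\to G$ pulls each sheet $W$ back to the invariant open $\K W$. Since the sheets form a base, Observation~\ref{obs:quot}(ii) gives a factorisation $\pr=\varepsilon\circ\rho$, with
\[
\varepsilon\colon\J\K G=(\K G)/M\longrightarrow G.
\]
Because $\rho$ is an epimorphism, $\varepsilon$ lies over $Y$ and is natural in $G$. We have $\varepsilon^{-1}W=(\K W)/M$. By~\eqref{eq:sheetK} and~\eqref{eq:sheetJ}, this is a sheet with image $\big(r^{-1}g(W)\big)/M=g(W)$, which is also the image of $W$. So $\varepsilon$ is an isomorphism over each $W$, and hence an isomorphism.
\end{proof}

In particular, $\D'$ is a topos, its space of points is $\UI$, and the quotient map is $r$.

\begin{discussion}[Geometricity]
The proof holds over every base topos allowed by Convention~\ref{conv}. It mentions frames of opens, which inverse image functors need not preserve, but the resulting equivalence is nonetheless stable under change of base. Indeed, $\K$ is pullback along the geometrically defined map $r$, and its action is determined by the invariance of the sheets $\K W$. So $\K$ commutes with change of base along any geometric morphism. Being an equivalence over each base, it has an inverse $\J$ that does the same, up to canonical isomorphism.

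The equivalence is also the same as the one in \cite{Ng26}. There the action on $\K G$ is induced by the specialisation order of $Y$. Opens are closed under specialisation, so that action also leaves every $\K W$ invariant, and it therefore coincides with ours.
\end{discussion}

\section{Beyond the Interval}

Ng asks whether Theorem~\ref{thm:A} can be obtained from a general theorem on lax descent \cite[\S7]{Ng26}. Our proof supplies an elementary criterion of this kind.

\begin{corollary}\label{cor}
Let a localic monoid $M$ act on a space $X$. Pullback along $\rho\colon X\to X/M$ gives an equivalence $\baseS(X/M)\simeq\LDes(M,X)$ if and only if every $M$-bundle is covered by invariant sheets.
\end{corollary}

\begin{proof}
Sections~\ref{sec:J}--\ref{sec:finish} use only the identification $Y=X/M$ and the conclusion of the Orbit Lemma. Conversely, every bundle of the form $\K G$ is covered by invariant sheets, by~\eqref{eq:sheetK}.
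\end{proof}

This is a version, for bundles, of the familiar fact that a Grothendieck topos is localic exactly when its subterminal objects generate it \cite[IX.5]{MM92}.

\begin{discussion}[The role of the monoid]
Let the monoid $M=(0,1]$ act on the $p$-adic family $X=(0,\infty)$, and put $B_q=(0,q)$ for every positive rational $q$. The covering~\eqref{eq:cover} and the proof of the Orbit Lemma are unchanged. So the lax descent category is $\baseS(X/M)$. The space $X/M$ is not a point, since the $B_q$ are distinct invariant opens. Thus the collapse in Theorem~\ref{thm:NA} depends on letting the whole group $(0,\infty)$ act.
\end{discussion}

The topos of all places is defined in \cite[\S3]{Ng26} by letting $(0,1]$ act on the space $[av]$ of all absolute values on $\Q$. We have not treated it here, but Corollary~\ref{cor} suggests a way to approach it.

\begin{problem}
Decide constructively whether every $(0,1]$-bundle over $[av]$ is covered by invariant sheets, and give a presentation of the space $[av]/(0,1]$.
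\end{problem}

\end{document}
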